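# Symplectic fatgraph expansions and cocycles for all Johnson homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a canonical symplectic expansion to every trivalent marked bordered fatgraph and compute its change under a Whitehead move from one universal series in three variables. The cocycles of Morita–Penner and Bene–Kawazumi–Penner, which lift $\tau_1$ and $\tau_2$, thereby extend to a tower of cocycles lifting every Johnson homomorphism $\tau_k$. In genus at least three, a canonical correction of this tower takes values in the rational Johnson image. From $k=3$ on, no lift of bounded range does so in all genera.

## 1. Introduction

Let $\Sigma$ be a compact oriented surface of genus $g\ge1$ with one boundary component. Let $\mathcal M$ be its mapping class group and $H=H_1(\Sigma;\mathbb Q)$. The Torelli group $\mathcal I=\mathcal M[1]$ heads the Johnson filtration $\mathcal M[1]\supset\mathcal M[2]\supset\cdots$, whose graded quotients are detected by the Johnson homomorphisms
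$$\tau_k:\mathcal M[k]\to\mathcal H_k=\ker(H\otimes\mathcal L_{k+1}\to\mathcal L_{k+2}).$$
Here $\mathcal L_n$ is the $n$th graded piece of the free Lie algebra on $H$.

The product $\mathfrak h=\prod_{k\ge1}\mathcal H_k$ is a Lie algebra. Write $\mathcal N_k$ for $\mathcal H_1\oplus\dots\oplus\mathcal H_k$ with the truncated Hausdorff product. This group is a central extension of $\mathcal N_{k-1}$ by $\mathcal H_k$, and $\mathcal N_2$ is the rational form of Morita's group $\mathcal H_2\tilde\times\Lambda^3H$.

Morita and Penner [MP] lifted $\tau_1$ to a cocycle $j_1$ on the dual fatgraph complex $\hat{\mathcal G}_T$. Its value on a Whitehead move is $a\wedge b\wedge c$, where $a,b,c$ are the homology classes of three adjacent edges. Bene, Kawazumi and Penner [BKP] then lifted $\tau_2$ to a cocycle $j_2$ with values in $\mathcal H_2\tilde\times\Lambda^3H$. They left open whether $\tau_k$ has a similar lift for $k\ge3$, and pointed to the coefficient groups and the cokernel of $\tau_k$ as the difficulty. Our first result supplies these lifts.

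**Theorem 1.1.** *For all $g,k\ge1$ there is a canonical $\mathcal M$-equivariant cocycle $J_k\in Z^1(\hat{\mathcal G}_T,\mathcal N_k)$ with the following properties.*

1. *$J_k$ represents $\tau_k$ on $\mathcal M[k]$ and projects to $J_{k-1}$.*
2. *$J_1=\frac16j_1$, and $J_2$ is the cocycle from which $j_2$ is obtained by clearing denominators.*
3. *The value of $J_k$ on a move is given in closed form by one universal series $\Phi(X,Y,Z)$, evaluated on the expansions of three edges adjacent to the move.*
4. *The denominators of $J_k$ are bounded independently of $g$ and involve only primes $p\le k+2$.*

The coefficients can also be made as small as possible. Let $\mathfrak m_k\subset\mathcal H_k$ be the rational span of the image of $\tau_k$, and let $\mathfrak m=\prod_k\mathfrak m_k$.

**Theorem 1.2.** *For $g\ge3$ there is a canonical tower of equivariant cocycles $\tilde J_k$ that satisfies (1) and (2) and takes values in $\exp(\mathfrak m_1\oplus\dots\oplus\mathfrak m_k)$.*

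One would like a single tower with both a local formula and values in the Johnson image. This is impossible, even if the formula may use every edge within a fixed distance $r$ of the move, with arbitrary coefficients. Systems, their cocycles and their range are defined in Section 3. The system behind Theorem 1.1 has range 1.

**Theorem 1.3.** *Let $r,k\ge1$ and $g\ge2+5(r-1)2^r$. Consider a system of symplectic expansions that has range $r$ through degree $k$ and whose cocycle equals $\frac16j_1$ in degree one.*

1. *For every odd $m$ with $3\le m\le k$, the degree $m$ component of the cocycle takes a value outside $\mathfrak m_m$.*
2. *Every prime $p\le k+2$ occurs in a denominator of the cocycle in degree at most $k$.*

Thus $k=2$ is the last case in which both features can be had, and the set of primes in Theorem 1.1 is optimal for $g\ge2$. Theorem 1.3 forces the range of $\tilde J$ to grow at least logarithmically in $g$. We do not determine the least possible range.

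We next compare these results with earlier work. The bare existence of some groupoid lift is formal, so the content lies in the properties above. The expansion of [BKP] is not symplectic. Kuno [Ku] used Dynkin idempotents to attach a symplectic expansion to any basis of the fundamental group. Combined with the greedy algorithm of [ABP], this gives a symplectic expansion for each fatgraph, but with no local formula for a move and no comparison with $j_2$. A representation of the groupoid built from an associator is given in [ABMP], where it is shown to extend $\tau_1$. Massuyeau [Ma2] extended every $\tau_k$ by a local formula, with values in a larger abelian group that depends on a nilpotent quotient of the fundamental group. We share with that paper the scheme of summing over vertices and assigning a coboundary to each move.

Our method is to encode a symplectic expansion by its grading derivation, which makes the problem linear, and to build that derivation from a Liouville form. The forms are those of Kontsevich [Ko]. Our vertex equation is a version of the first Kashiwara–Vergne equation. Its solutions and their coboundaries occur in the descent equations of Alekseev, Naef, Xu and Zhu [ANXZ]. Lemma 2.2 is a variant of the nondegenerate Fox pairings of Massuyeau and Turaev [MT]. Theorem 1.2 relies on Hain's Hodge theory, and the obstruction in Theorem 1.3 is Morita's trace.

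Sections 2 and 3 contain the preliminaries on expansions and fatgraphs. Section 4 constructs the symplectic fatgraph expansion. Section 5 gives explicit formulae through $\tau_3$ and proves Theorems 1.1 and 1.2. Section 6 proves Theorem 1.3.

## 2. Johnson homomorphisms and symplectic expansions

Let $\pi$ be the fundamental group of $\Sigma$, based on the boundary, and let $\partial\in\pi$ be the boundary loop. The Malcev Lie algebra $\mathfrak p$ of $\pi$ is the complete free Lie algebra on the logarithms of any basis of $\pi$. Its lower central series satisfies $\Gamma_n\mathfrak p/\Gamma_{n+1}\mathfrak p=\mathcal L_n$. Put $L=\prod_n\mathcal L_n$ and $\zeta=\log\partial$. The leading term of $\zeta$ is $\omega=\sum_i[u_i,v_i]$, where $u_i\cdot v_i=1$.

All maps are continuous and all tensor products are completed. As in [BKP], $x\otimes A\in H\otimes L$ is identified with the derivation given on $H$ by $y\mapsto(x\cdot y)A$. Then $\mathcal H_k$ is the space of derivations of degree $k$ that kill $\omega$.

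An *expansion* is an isomorphism $\theta:\mathfrak p\to L$ inducing the identity on $H$. It is *symplectic* if $\theta\zeta=\omega$ [Ma1]. For $\mathbf x\in\pi$ we write $\ell(\mathbf x)=\theta(\log\mathbf x)=\sum_n\ell_n(\mathbf x)$ and $x=\ell_1(\mathbf x)$. If $\varphi\in\mathcal M[k]$, then for any expansion
$$\log(\theta\varphi\theta^{-1})=\tau_k(\varphi)+\text{terms of higher degree}.$$

### 2.1. Euler derivations

Let $E$ be the derivation of $L$ that multiplies $\mathcal L_n$ by $n$. We use the same letter for any free Lie algebra with chosen generators. Let $\mathcal E$ be the set of derivations $D$ of $\mathfrak p$ that induce the identity on $H$ and satisfy $D\zeta=2\zeta$. It is an affine space over
$$\mathfrak d=\{D\in\operatorname{Der}\mathfrak p:\ D\mathfrak p\subset\Gamma_2\mathfrak p,\ D\zeta=0\}.$$

**Lemma 2.1.** *The map $\theta\mapsto\theta^{-1}E\theta$ is a bijection from symplectic expansions to $\mathcal E$. The expansion corresponding to $D$ is given by*
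$$\ell_n(\mathbf x)=\prod_{j=1}^{n-1}\frac{D-j}{n-j}\,\log\mathbf x\ \bmod\Gamma_{n+1}\mathfrak p.\tag{2.1}$$

*Proof.* A derivation inducing the identity on $H$ acts on $\Gamma_n\mathfrak p/\Gamma_{n+1}\mathfrak p$ as $n$. Hence $\mathfrak p$ is the product of its eigenspaces. These form a grading, and the $n$th one maps isomorphically onto $\mathcal L_n$. This defines $\theta$ and gives (2.1). Finally, $\theta\zeta=\omega$ exactly when $\zeta$ has eigenvalue 2. ∎

### 2.2. One-forms

Let $\mathfrak f$ be a complete free Lie algebra on generators $x_i$. Let $\mathsf U$ be its completed enveloping algebra and $I$ the augmentation ideal. With $\mathsf U$ acting on $\mathfrak f$ by the adjoint action, set
$$\Omega(\mathfrak f)=I\otimes_{\mathsf U}\mathfrak f,\qquad \mu(B\otimes A)=\operatorname{ad}(B)A,\qquad \mathcal H(\mathfrak f)=\ker\mu .$$
These are functorial in $\mathfrak f$. Each element of $\Omega(\mathfrak f)$ is uniquely of the form $\sum_ix_i\otimes A_i$, and
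$$[B,C]\otimes A=B\otimes[C,A]-C\otimes[B,A].$$
The *length* of a term is its number of letters. Thus $\Omega(L)=H\otimes L$, and $\mathcal H_k$ is the part of $\mathcal H(L)$ of length $k+2$.

A derivation $D$ of $\mathfrak f$ extends uniquely to a left $\mathsf U$-linear map $\tilde D:I\to\mathfrak f$. For $C\in[\mathfrak f,\mathfrak f]\subset I^2=I\otimes_{\mathsf U}I$, put $\iota_DC=(1\otimes\tilde D)C$. Then
$$\iota_D[A,B]=A\otimes DB-B\otimes DA,\qquad \mu(\iota_DC)=DC .$$
If $C=\sum x_iC_{ij}x_j$, then
$$\iota_DC=\sum_{i,j}x_i\otimes\operatorname{ad}(C_{ij})Dx_j.\tag{2.2}$$
On $L$ we have $\iota_D\omega=\sum_i(u_i\otimes Dv_i-v_i\otimes Du_i)$, which is the tensor identified with $D$ above.

**Lemma 2.2.** *The map $D\mapsto\iota_D\zeta$ is a bijection $\operatorname{Der}\mathfrak p\to\Omega(\mathfrak p)$.*

*Proof.* The constant term of $(\zeta_{ij})$ is the matrix of $\omega$. So $(\zeta_{ij})$ is invertible over $\mathsf U$, and (2.2) applies. ∎

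## 3. The fatgraph complex and its cocycles

We follow the conventions of [BKP, §3]. A marked bordered fatgraph has an element of $\pi$ on each oriented edge, and reversing the edge inverts the element. The inward edges at an interior vertex, taken in cyclic order, have product 1. The tail $\mathbf t$, directed away from the univalent vertex, is marked $\partial^{-1}$.

The complex $\hat{\mathcal G}_T$ is connected. Its vertices are the trivalent marked fatgraphs, which fall into finitely many $\mathcal M$-orbits, and its edges are the Whitehead moves. For a move $W:G\to G'$, we label the four adjacent inward edges $\mathbf a,\mathbf b,\mathbf c,\mathbf d$ in cyclic order. We do this so that $\mathbf a,\mathbf b$ share a vertex in $G$ and $\mathbf b,\mathbf c$ share a vertex in $G'$.

A *system* is a choice of symplectic expansion $\theta_G$ for each trivalent marked $G$, or equivalently of $E_G=\theta_G^{-1}E\theta_G\in\mathcal E$. It is *equivariant* if $E_{\varphi G}=\varphi E_G\varphi^{-1}$. This means $\theta_{\varphi G}=|\varphi|\theta_G\varphi^{-1}$, where $|\varphi|$ is the action on $H$. To a move we attach two elements of $\mathfrak h$:
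$$J(W)=\log(\theta_G\theta_{G'}^{-1}),\qquad F(W)=\theta_G(E_G-E_{G'})\theta_G^{-1}.$$
Their components of degree $k$ are written $J_{(k)}$ and $F_k$. We put $J_k=J_{(1)}+\dots+J_{(k)}\in\mathcal N_k$.

**Lemma 3.1.** *Each $J_k$ is a cocycle and projects to $J_{k-1}$. If the system is equivariant, then $J_k$ is equivariant and represents $\tau_k$. Moreover,*
$$e^{J}=1+\sum_{n\ge1}\ \sum_{k_1,\dots,k_n\ge1}\frac{F_{k_n}\cdots F_{k_1}}{k_1(k_1+k_2)\cdots(k_1+\dots+k_n)},\tag{3.1}$$
*and $kJ_{(k)}-F_k$ is a sum of iterated brackets of $F_1,\dots,F_{k-1}$.*

*Proof.* The product of the $e^{J(W)}$ along a path from $G$ to $G''$ is $\theta_G\theta_{G''}^{-1}$, so $J$ is a cocycle. For an equivariant system and $G''=\varphi G$, this product is $\theta_G\varphi\theta_G^{-1}|\varphi|^{-1}$. Its image in $\mathcal N_k$ is $\tau_k(\varphi)$ when $\varphi\in\mathcal M[k]$.

By definition $e^JEe^{-J}=E-F$. Equivalently $[E,e^J]=Fe^J$, and solving degree by degree gives (3.1). The same identity can be written
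$$F=\sum_{n\ge0}\frac{(\operatorname{ad}J)^n}{(n+1)!}[E,J],\tag{3.2}$$
which gives the last assertion by induction. ∎

We measure distance between edges of a fatgraph so that adjacent edges have distance 1.

**Definition 3.2.** A system has *range $r$ through degree $k$* if the following holds for each move $G\to G'$ along an edge $e$. Modulo length greater than $k+2$, the form $\iota_{E_G-E_{G'}}\zeta$ is a linear combination of terms $B\otimes A$, where $A$ and $B$ are Lie words in the logarithms of the edges within distance $r$ of $e$.

The coefficients may depend on the move in any way, and equivariance is not required.

## 4. Symplectic fatgraph expansions and Johnson maps

We first treat a single vertex. Write $X*Y=\log(e^Xe^Y)=X+Y+h(X,Y)$, and let $h_n$ be the part of $h$ of length $n$. Define
$$\eta(X,Y)=\sum_{n\ge2}\frac1n\,\iota_Eh_n ,$$
so that $\mu\eta=h$. If $X*Y*Z=0$, then $h(X,Y)=-X-Y-Z$ is cyclically symmetric. With $Z=-(X*Y)$, set
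$$\lambda(X,Y)=\tfrac13\bigl(\eta(X,Y)+\eta(Y,Z)+\eta(Z,X)\bigr).$$
Then
$$\mu\lambda=h,\qquad\lambda(X,Y)=\lambda(Y,Z),\qquad\lambda=\tfrac14(X\otimes Y-Y\otimes X)+\text{longer terms}.\tag{4.1}$$
The module $\Omega(\mathbb QX)$ is spanned by $X\otimes X$. Hence $\lambda$ vanishes when one of $X,Y,Z$ is set to zero.

**Definition 4.1.** For a trivalent marked fatgraph $G$, put
$$\lambda_G=\sum_v\lambda(\log\mathbf a_v,\log\mathbf b_v)\in\Omega(\mathfrak p).$$
The sum is over the trivalent vertices, and $\mathbf a_v,\mathbf b_v$ are any two consecutive inward edges at $v$. Let $E_G$ be the unique derivation with $\iota_{E_G}\zeta=2\lambda_G$.

**Theorem 4.2.** *The derivations $E_G$ lie in $\mathcal E$ and form an equivariant system. In particular, (2.1) defines a canonical symplectic expansion $\theta_G$, whose values on the edges depend only on the fatgraph and its homology marking.*

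*Proof.* By (4.1), the contribution of $v$ to $\mu\lambda_G$ is minus the sum of the logarithms of its three inward edges. Every edge except the tail cancels in the total. Therefore $\mu\lambda_G=-\log\mathbf t=\zeta$, and so $E_G\zeta=2\zeta$.

The length two part of $2\lambda_G$ is a skew tensor with bracket $2\omega$. It therefore equals $\sum_i(u_i\otimes v_i-v_i\otimes u_i)=\iota_E\omega$. Hence $E_G$ induces the identity on $H$.

Equivariance follows from $\lambda_{\varphi G}=\varphi\lambda_G$ and $\varphi\zeta=\zeta$. Two markings with the same homology marking differ by an element of $\mathcal I$, which gives the last assertion. ∎

### 4.1. Johnson maps

Define
$$\Phi(X,Y,Z)=2\bigl(\lambda(X,Y)+\lambda(X*Y,Z)-\lambda(Y,Z)-\lambda(X,Y*Z)\bigr).\tag{4.2}$$
Associativity of $*$ gives $\mu\Phi=0$.

**Theorem 4.3.** *For every move $W:G\to G'$,*
$$\iota_{E_G-E_{G'}}\zeta=\Phi(\log\mathbf a,\log\mathbf b,\log\mathbf c).$$
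*Thus the system has range 1 in all degrees. With $\ell=\theta_G\log$, the value $J(W)$ is given by (3.1) with $F(W)=\Phi(\ell(\mathbf a),\ell(\mathbf b),\ell(\mathbf c))$.*

*Proof.* Only two vertices change. In $G$ they have consecutive inward edges $(\mathbf a,\mathbf b)$ and $(\mathbf{ab},\mathbf c)$. In $G'$ they have $(\mathbf b,\mathbf c)$ and $(\mathbf a,\mathbf{bc})$. This proves the displayed formula. Now apply $\theta_G$ and use $\theta_G\zeta=\omega$. ∎

The Johnson homomorphisms themselves can be computed by a plain sum, in any convenient expansion.

**Corollary 4.4.** *Let $W_1,\dots,W_n$ be moves leading from $G$ to $\varphi G$, where $\varphi\in\mathcal M[k]$. For any expansion, symplectic or not, $k\,\tau_k(\varphi)$ is the length $k+2$ part of*
$$\sum_{i=1}^n\Phi(\ell(\mathbf a_i),\ell(\mathbf b_i),\ell(\mathbf c_i)).$$

*Proof.* The sum is the image under the expansion of $\iota_D\zeta$, where $D=E_G-\varphi E_G\varphi^{-1}$. The leading term of $D$ is $[E,\tau_k(\varphi)]=k\tau_k(\varphi)$, and leading terms do not depend on the expansion. ∎

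Since $\mathcal E$ is affine, we may also define $E_G$ for a fatgraph of arbitrary valence, as the average over its trivalent resolutions. Affine interpolation on the barycentric subdivision then gives a continuous equivariant family of real symplectic expansions on all of $\hat{\mathcal G}_T$.

## 5. Cochain representatives

### 5.1. Explicit formulae

Put $A\leftrightarrow B=A\otimes B+B\otimes A$. This pairing is symmetric and satisfies $[A,B]\leftrightarrow C=A\leftrightarrow[B,C]$. On $L$ it agrees with the notation of [BKP], and $a\leftrightarrow[b,c]=a\wedge b\wedge c$.

**Proposition 5.1.** *Modulo length six,*
$$\begin{aligned}\Phi={}&\tfrac16\,X\leftrightarrow[Y,Z]+\tfrac1{12}\,[X,Y]\leftrightarrow[Y,Z]\\&+\tfrac1{360}\Bigl([X,Y]\leftrightarrow[4Y-6X-6Z,[Y,Z]]\\&\qquad\quad-[X,Y]\leftrightarrow[2X+3Z,[X,Z]]-2\,[X,Z]\leftrightarrow[Z,[Y,Z]]\Bigr).\end{aligned}$$

*Proof.* We work modulo length six, and first show that $\lambda\equiv\eta$. By Witt's formula, $\mathcal H$ of the free Lie algebra on $X,Y$ has dimensions $0,1,0$ in lengths $3,4,5$. The substitution $\varrho:(X,Y)\mapsto(Y,-(X*Y))$ has order three and fixes the generator $[X,Y]\leftrightarrow[X,Y]$ of these pieces. The element $\varrho\eta-\eta$ lies in $\mathcal H$ and has no term of length two. Hence $3(\varrho\eta-\eta)\equiv\varrho^3\eta-\eta=0$, and so $\lambda\equiv\eta$.

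Let $N$ be the operator $n-\iota_E\mu$ on forms of length $n$. It satisfies $N(B\otimes A)=EB\leftrightarrow A$, it kills $\eta$, and it is multiplication by the length on $\mathcal H$. The conditions $\mu\eta=h$ and $N\eta=0$ determine $\eta=X\otimes A+Y\otimes B$, and give
$$\begin{aligned}A&=\tfrac14Y+\tfrac1{12}[X,Y]-\tfrac1{48}[Y,[X,Y]]+\cdots,\\ B&=-\tfrac14X-\tfrac1{12}[X,Y]-\tfrac1{48}[X,[X,Y]]+\cdots.\end{aligned}$$
Applying $N$ to (4.2) and using $X\leftrightarrow A+Y\leftrightarrow B=0$, we get
$$\tfrac12N\Phi\equiv(E-1)h(X,Y)\leftrightarrow A(X*Y,Z)-(E-1)h(Y,Z)\leftrightarrow B(X,Y*Z).$$
Here
$$(E-1)h(X,Y)=\tfrac12[X,Y]+\tfrac16[X-Y,[X,Y]]-\tfrac18[X,[Y,[X,Y]]]+\cdots.$$
The terms of $\frac12N\Phi$ of length three and four are $\frac14X\leftrightarrow[Y,Z]$ and $\frac16[X,Y]\leftrightarrow[Y,Z]$. In length five, collect terms using $[X,Y]\leftrightarrow[Y,[X,Z]]=[X,Y]\leftrightarrow[X,[Y,Z]]$ and its permutations. The result is $\frac1{144}$ times the expression in parentheses. Multiplying the length $n$ part by $2/n$ finishes the proof. ∎

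Formula (3.2) gives
$$J_{(1)}=F_1,\qquad J_{(2)}=\tfrac12F_2,\qquad J_{(3)}=\tfrac13F_3-\tfrac1{12}[F_1,F_2].\tag{5.1}$$
Together with Proposition 5.1, this makes the lift of $\tau_3$ explicit.

### 5.2. Proof of Theorem 1.1

Take the system of Theorem 4.2. Part (1) is Lemma 3.1, and part (3) is Theorem 4.3.

For (2), Proposition 5.1 gives $J_{(1)}=\frac16a\wedge b\wedge c$. The expansion of [BKP] has the same first Johnson map, and its quadratic part is denoted $\frac16P_x$ there. So $\ell_2-\frac16P\in\operatorname{Hom}(H,\mathcal L_2)$ is unchanged by moves and is independent of $G$. By equivariance it is fixed by $Sp(2g,\mathbb Z)$. The element $-1$ acts on it by $-1$, so it vanishes. Now (5.1) yields
$$J_{(2)}=\tfrac1{72}\bigl([a,b]\leftrightarrow P_c+[b,c]\leftrightarrow P_a+[c,a]\leftrightarrow P_b+3\,[a,b]\leftrightarrow[b,c]\bigr).$$
This is the cochain $\bar\tau_2$ of [BKP, §5.3], which together with $\frac16j_1$ defines $j_2$.

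For (4), use the logarithms of a basis of $\pi$ as coordinates and let $R=\mathbb Z[1/(k+2)!]$. The coefficients of length $n$ of any element of $\pi$ lie in $\frac1{n!}\mathbb Z$. So through length $k+2$, the elements $\zeta$ and $\lambda_G$ have coefficients in $R$, with denominators bounded in terms of $k$.

The constant term of $(\zeta_{ij})$ is unimodular, so (2.2) gives the same conclusion for $E_G$ on $\mathfrak p/\Gamma_{k+2}\mathfrak p$. It remains to apply (2.1) for $n\le k+1$, invert a unipotent map, and take a logarithm through degree $k$. These are polynomial operations whose degrees and denominators depend only on $k$, and they divide only by integers at most $k$. ∎

### 5.3. Values in the Johnson image

Assume $g\ge3$. Let $\mathfrak u\subset\mathfrak d$ be the Lie algebra of the Zariski closure of $\mathcal I$ in $\operatorname{Aut}\mathfrak p$. By Malcev theory, $\mathfrak u$ is the closed span of the elements $\log\varphi$ for $\varphi\in\mathcal I$, and $\operatorname{gr}\mathfrak u=\mathfrak m$. Put
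$$\mathcal E'=\{D\in\mathcal E:\ \varphi D\varphi^{-1}-D\in\mathfrak u\ \text{ for all }\varphi\in\mathcal M\}.$$

**Lemma 5.2.** *The set $\mathcal E'$ is not empty. If $\theta$ corresponds to a point of $\mathcal E'$, then $\theta\mathfrak u\theta^{-1}=\mathfrak m$.*

*Proof.* We use the following results of Hain [H1], [H2], [H3].

- The relative completion of $\mathcal M$ acts on $\mathfrak p$. It is an extension of $Sp(H)$ by a prounipotent group in which $\mathcal I$ is Zariski dense.
- A complex structure puts mixed Hodge structures on $\mathfrak p$ and on the Lie algebra $\mathfrak g$ of this completion, and $\mathfrak g\to\operatorname{Der}\mathfrak p$ is a morphism.
- One has $W_{-n}\mathfrak p=\Gamma_n\mathfrak p$ and $W_0\mathfrak g=\mathfrak g$, and $W_{-1}\mathfrak g$ is the pronilpotent radical. The element $\zeta$ spans a copy of $\mathbb Q(1)$.
- Weight filtrations can be split over $\mathbb Q$, compatibly with morphisms and tensor products.

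Such a splitting grades $\mathfrak p$ and so defines $D\in\mathcal E$. It also grades the image of $\mathfrak g$, so $[D,\mathfrak g]\subset\mathfrak u$. The completion is connected, so it fixes the class of $D$ modulo $\mathfrak u$. Thus $D\in\mathcal E'$.

Now let $D$ be any point of $\mathcal E'$ and let $\varphi\in\mathcal I$. In each nilpotent quotient, $\varphi^nD\varphi^{-n}-D\in\mathfrak u$ is polynomial in $n$. Its linear coefficient $[\log\varphi,D]$ therefore lies in $\mathfrak u$. So $\theta\mathfrak u\theta^{-1}$ is stable under $\operatorname{ad}E$. It is thus graded, and equals $\mathfrak m$. ∎

*Proof of Theorem 1.2.* The intersection form induces a bilinear form on each $H^{\otimes n}$. This form becomes positive definite after applying $u_i\mapsto v_i$, $v_i\mapsto-u_i$ to its second argument. It is therefore nondegenerate on every $Sp(2g,\mathbb Z)$-stable subspace.

Let $\mathcal A\subset\mathcal E$ be a nonempty closed $\mathcal M$-stable affine subspace with direction $\mathfrak a$. Then $\mathfrak h=\operatorname{gr}\mathfrak a\oplus(\operatorname{gr}\mathfrak a)^\perp$. With $\theta_G$ and $E_G$ as in Theorem 4.2, successive approximation gives a unique point $\operatorname{pr}_G\mathcal A\in\mathcal A$ such that
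$$\theta_G(\operatorname{pr}_G\mathcal A-E_G)\theta_G^{-1}\in(\operatorname{gr}\mathfrak a)^\perp.$$
By uniqueness, this point depends equivariantly on $G$.

The group $\mathcal M$ acts trivially on the affine space $\mathcal E'/\mathfrak u$. So the class of $\operatorname{pr}_G\mathcal E'$ in this space depends only on the unmarked fatgraph. Average these classes, with equal weights, over the finitely many unmarked trivalent fatgraphs. The average is a canonical $\mathcal M$-stable coset $\mathcal A_0\subset\mathcal E'$ of $\mathfrak u$.

Set $\tilde E_G=\operatorname{pr}_G\mathcal A_0$. This is an equivariant system with $\tilde E_G-\tilde E_{G'}\in\mathfrak u$. Lemma 5.2 gives $\tilde F(W)\in\mathfrak m$, and then Lemma 3.1 gives $\tilde J(W)\in\mathfrak m$ and property (1).

Finally, $\mathfrak m_1=\mathcal H_1$ and $\mathfrak m_2=\mathcal H_2$ by [J] and [Mo1]. So $\tilde E_G-E_G$ begins in degree three, and $\tilde J_2=J_2$. ∎

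## 6. An obstruction to local formulae

We prove Theorem 1.3 by restricting a given system to one pentagon relation. The pentagon nearly determines the system there, and what it determines has nonzero Morita trace.

### 6.1. Rigidity of the pentagon

For $S\subset\{0,\dots,4\}$, let $V_S\subset\mathbb Q^S$ be the space of vectors with coordinate sum zero. Let $\mathcal H^{(n)}(V)$ be the length $n$ part of $\mathcal H$ of the free Lie algebra on $V$. The next lemma is a variant, with five independent unknowns, of the standard cosimplicial calculation recalled in [ANXZ].

**Lemma 6.1.** *For $n\ge4$, the sequence*
$$\bigoplus_{|K|=3}\mathcal H^{(n)}(V_K)\longrightarrow\bigoplus_{|S|=4}\mathcal H^{(n)}(V_S)\longrightarrow\mathcal H^{(n)}(V_{\{0,\dots,4\}})$$
*is exact. The second map is the sum. The first sends $\psi\in\mathcal H^{(n)}(V_K)$ to $\psi$ and $-\psi$ in the two summands with $S\supset K$.*

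*Proof.* The functor $\mathcal H^{(n)}(V)$ is a natural direct summand of $V^{\otimes n}$, so it suffices to treat $V^{\otimes n}$.

Let $C_S$ be the $n$-fold join of the discrete set $S$. For $S\ne\emptyset$, its reduced homology is $V_S^{\otimes n}$, concentrated in dimension $n-1$. Also $C_S\cap C_{S'}=C_{S\cap S'}$. The reduced Mayer–Vietoris spectral sequence of $C=\bigcup_{|S|=4}C_S$ has
$$E^1_{i,j}=\bigoplus_{|S|=4-i}\tilde H_j(C_S).$$
Outside the row $j=n-1$, the only nonzero term is $E^1_{4,-1}$, of total degree 3. As $n\ge4$, no higher differential reaches $E^2_{0,n-1}$. This group, which is the cokernel of the first map, therefore injects into $\tilde H_{n-1}(C)$. In turn, $\tilde H_{n-1}(C)$ injects into $\tilde H_{n-1}(C_{\{0,\dots,4\}})$, since $n-1$ is the top dimension. ∎

### 6.2. A padded pentagon

Start with the genus two fatgraph with one interior vertex, whose inward edges are
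$$\mathbf t,\ \mathbf u_1,\ \mathbf v_1,\ \mathbf u_1^{-1},\ \mathbf v_1^{-1},\ \mathbf u_2,\ \mathbf v_2,\ \mathbf u_2^{-1},\ \mathbf v_2^{-1}.$$
Expand this vertex into trivalent vertices and one 5-valent vertex with inward edges
$$\mathbf a_1=\mathbf u_1,\quad\mathbf a_2=\mathbf v_1,\quad\mathbf a_3=\mathbf u_1^{-1}\mathbf v_1^{-1}\mathbf u_2,\quad\mathbf a_4=\mathbf v_2,\quad\mathbf a_5=(\mathbf a_1\mathbf a_2\mathbf a_3\mathbf a_4)^{-1}.$$
This vertex is dual to a pentagon with corners $i\in\mathbb Z/5$, in which the side $\{i-1,i\}$ corresponds to $\mathbf a_i$. We name edges of the fatgraph by the sides and diagonals dual to them.

The logarithms of $\mathbf a_1,\dots,\mathbf a_4$ freely generate the genus two Malcev Lie algebra $\mathfrak p^*$. For a set $S$ of corners, let $\mathfrak f_S\subset\mathfrak p^*$ be the closed subalgebra generated by the logarithms of the sides and diagonals with both ends in $S$. It is a free factor with abelianization $V_S$.

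Next we lengthen the edges. A *plug* is a binary tree with a root edge and $2^{r-1}$ terminal edges at depth $r-1$, where each terminal edge is the tail of a trivalent genus one fatgraph. Attach $2(r-1)$ plugs along each edge $\{i,i+1\}$, all in the sector of the corner $i$. The genus is now $2+5(r-1)2^r$. Attach further genus one fatgraphs along the tail to reach genus $g$.

For each triangulation $T$ of the pentagon, define a trivalent fatgraph $G_T$ as follows. Resolve the 5-valent vertex according to $T$. Then, for each diagonal $\{i,i+2\}$ of $T$, slide the $r-1$ nearest plugs from the side $\{i,i+1\}$ onto this diagonal, across the vertex dual to $\{i,i+1,i+2\}$. Each slide is one Whitehead move.

Suppose $T$ and $T'$ differ by a flip in the quadrilateral $S$. We pass from $G_T$ to $G_{T'}$ by sliding the plugs off the old diagonal, flipping it, and sliding plugs onto the new diagonal. Call this sequence the *stage* $S$. The five stages form a closed loop in $\hat{\mathcal G}_T$.

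During the stage $S$, each of the four sides of $S$ carries at least $r-1$ plugs that do not move. Hence:

($\ast$) Every edge within distance $r$ of a move in the stage $S$ is either a segment of a side or diagonal of $S$, or an edge of the binary tree of a plug.

Collapsing a maximal tree gives a basis $\mathbf u_i,\mathbf v_i$ ($1\le i\le g$) of $\pi$, whose pairs we call *handles*. In this basis, $\partial$ is the word $[\mathbf u_1,\mathbf v_1][\mathbf u_2,\mathbf v_2]$ with the commutators $[\mathbf u_i,\mathbf v_i]$, $i\ge3$, inserted at various places. Put $\omega_i=\log[\mathbf u_i,\mathbf v_i]$.

Let $\mathfrak q$ be the complete free Lie algebra on the logarithms of $\mathbf u_1,\mathbf v_1,\mathbf u_2,\mathbf v_2$ and the $\omega_i$ for $i\ge3$. Let $q:\mathfrak p\to\mathfrak p^*$ be the map that kills the handles $i\ge3$. The logarithm of each edge in ($\ast$) comes from $\mathfrak q$ and is sent by $q$ into $\mathfrak f_S$.

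Now fix a system as in Theorem 1.3, and work modulo length greater than $k+2$. For the stage $S$, put $D_S=E_{G_T}-E_{G_{T'}}$ and $\beta_S=\iota_{D_S}\zeta$. By ($\ast$), the form $\beta_S$ comes from $\Omega(\mathfrak q)$, and $q\beta_S\in\mathcal H(\mathfrak f_S)$. Also $\sum_S\beta_S=0$.

**Lemma 6.2.** *Orient the stage $S=\{0,1,2,3\}$ so that the diagonal $\{0,2\}$ is replaced by $\{1,3\}$. Then $q\beta_S=\Psi(\log\mathbf a_1,\log\mathbf a_2,\log\mathbf a_3)$, where*
$$\Psi=2\bigl(\lambda^1(X,Y)+\lambda^2(X*Y,Z)-\lambda^3(Y,Z)-\lambda^4(X,Y*Z)\bigr),$$
*and each $\lambda^i$ satisfies $\mu\lambda^i=h$ and has the same length two part as $\lambda$.*

*Proof.* For the system of Theorem 4.2, this holds with $\lambda^i=\lambda$. Indeed, $q$ kills the contribution of every vertex that has an edge marked by an element of its kernel.

For each of the five stages, let $\Delta_S$ be the difference between the forms $q\beta_S$ for the given system and for that one. Then $\Delta_S\in\mathcal H(\mathfrak f_S)$ and $\sum_S\Delta_S=0$. The two cocycles agree in degree one, so the $\Delta_S$ begin in length $n\ge4$.

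By Lemma 6.1, their length $n$ parts come from elements of the spaces $\mathcal H^{(n)}(V_K)$. Lift these elements to $\mathcal H(\mathfrak f_K)$ and subtract their images from the $\Delta_S$. This preserves the relation $\sum_S\Delta_S=0$ and raises $n$. By induction, $\Delta_S$ is a sum of elements of $\mathcal H(\mathfrak f_K)$ that begin in length at least four, taken over the four triangles $K\subset S$. Absorb these into the four terms of (4.2). ∎

### 6.3. The trace

Let $D$ be a derivation of $\mathfrak p$ with image in $\Gamma_2\mathfrak p$. It induces a $\mathbb Q[[H]]$-linear endomorphism of the free module $\mathbb Q[[H]]\otimes_{\mathsf U}I$. Its trace $\operatorname{Tr}D\in\mathbb Q[[H]]$ is Morita's trace, up to sign conventions. It vanishes on commutators and can be computed in any expansion. Morita [Mo2] proved that it vanishes on $\mathfrak m_m$ for odd $m\ge3$.

Let $x_j$ be the logarithms of the basis elements above. Let $\chi:\mathsf U\to\mathbb Q[[s]]$ be the algebra map sending $\log\mathbf u_2$ to $s$ and the other $x_j$ to zero. Write $\mathrm B_n$ for the Bernoulli numbers.

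**Proposition 6.3.** *For the stage in Lemma 6.2, modulo $\mathbb Qs$ and $s^{k+1}$,*
$$\chi(\operatorname{Tr}D_S)\equiv-2\sum_{m\text{ odd}}\frac{\mathrm B_{m+1}}{m!}\,s^m .$$

*Proof.* For $w=\sum_lw_lx_l\in I$, put $\nabla_lw=\chi(w_l)$. For Lie elements we have $\nabla[A,B]=\chi(A)\nabla B-\chi(B)\nabla A$. Hence $\nabla(\operatorname{ad}(w)A)=\chi(w)\nabla A$ whenever $\chi(A)=0$.

Write $\beta_S=\sum_ix_i\otimes A_i$, and form the matrices $M=(\nabla_lA_i)_{i,l}$ and $\mathsf Z=(\chi(\zeta_{ij}))$. By (2.2), $M=\mathsf Z\cdot(\nabla_lD_Sx_j)_{j,l}$. Therefore
$$\chi(\operatorname{Tr}D_S)=\operatorname{tr}(\mathsf Z^{-1}M).$$

*Step 1: the matrix $\mathsf Z$.* The element $\zeta$ is the sum of $\omega_1*\omega_2$ and terms involving some $\omega_i$ with $i\ge3$. So any monomial of $\zeta$ that is not written entirely in the letters of the second handle contains two consecutive letters of another handle. If the monomial has length at least three, one of these letters is interior, and the monomial contributes nothing to $\mathsf Z$. Thus $\mathsf Z$ is block diagonal with one block for each handle. Every block but the second is $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

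*Step 2: removing the plugs.* A term $\omega_i\otimes C$ with $i\ge3$ affects only the rows of $M$ belonging to handle $i$. Its entries are rational multiples of $\chi(C)\in\mathbb Qs$. In the other terms of $\beta_S$ we may set $\omega_i=0$ for $i\ge3$, because $\chi(\omega_i)=0$ and $\nabla\omega_i=0$. Modulo $\mathbb Qs$, we may thus replace $\beta_S$ by $\Psi(X,Y,Z)$, where $X=\log\mathbf u_1$, $Y=\log\mathbf v_1$ and $Z=\log\mathbf a_3$. Note that $\chi(X)=\chi(Y)=0$ and $\chi(Z)=s$.

*Step 3: the relevant coefficients.* Write $\Psi=X\otimes A+Y\otimes B+Z\otimes C$. The series $A,B,C$ have no linear terms. So $\mu\Psi=0$ forces each term of $C$ to contain at least two letters from $\{X,Y\}$. Such Lie words are killed by $\nabla$ and $\chi$. Only the rows of the first handle remain, and the trace is $M_{12}-M_{21}$.

For any form in $X,Y,Z$, write its terms that contain $X$ and $Y$ once each as
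$$X\otimes\phi_1(\operatorname{ad}Z)Y+Y\otimes\phi_2(\operatorname{ad}Z)X+Z\otimes(\cdots),$$
and let $t$ be the linear functional $\phi_1(s)-\phi_2(s)$. We have shown that $\chi(\operatorname{Tr}D_S)\equiv t(\Psi)$.

*Step 4: evaluation.* Let $f(s)=s/(e^s-1)$, so that $U*V=V+f(\operatorname{ad}V)U+O(U^2)$. Each $\lambda^i$ has the shape
$$U\otimes\bigl(\tfrac14V+\sigma_i(\operatorname{ad}V)U+O(U^2)\bigr)+V\otimes\bigl(\rho(\operatorname{ad}V)U+O(U^2)\bigr).$$
The part of $\mu\lambda^i=h$ that is linear in $U$ gives
$$\rho(s)=\frac14+\frac{f(s)-1}{s}.$$

Clearly $t(\lambda^1(X,Y))=\frac12$ and $t(\lambda^3(Y,Z))=0$. In $\lambda^2(X*Y,Z)$, the two terms involving $\sigma_2$ cancel under $t$. What is left is $\frac18[X,Y]\otimes Z$, which contributes $-\frac s4$.

In $\lambda^4(X,Y*Z)$, the relevant terms are
$$X\otimes\tfrac14f(\operatorname{ad}Z)Y+f(\operatorname{ad}Z)Y\otimes\rho(\operatorname{ad}Z)X.$$
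Moving $\operatorname{ad}Z$ across the tensor sign changes its sign, up to terms $Z\otimes(\cdots)$. So these contribute $\frac14f(s)-f(-s)\rho(s)$. Since $f(-s)-f(s)=s$, we obtain
$$\tfrac12t(\Psi)=\frac12+f(-s)\,\frac{f(s)-1}{s}=\frac12+f'(-s)=-\sum_{m\text{ odd}}\frac{\mathrm B_{m+1}}{m!}s^m.\qquad∎$$

*Proof of Theorem 1.3.* The trace kills brackets, so Lemma 3.1 gives $\operatorname{Tr}F_m=m\operatorname{Tr}J_{(m)}$. Sum over the moves $W$ of the stage in Lemma 6.2. For odd $m$ with $3\le m\le k$, Proposition 6.3 gives
$$\sum_W\chi\bigl(\operatorname{Tr}J_{(m)}(W)\bigr)=-\frac{2\,\mathrm B_{m+1}}{m\cdot m!}\,s^m\ne0 .$$
Some $J_{(m)}(W)$ therefore has nonzero trace and lies outside $\mathfrak m_m$. This proves (1).

For (2), let $p$ be a prime with $5\le p\le k+2$, and take $m=p-2$. By the von Staudt–Clausen theorem, the coefficient on the right is not $p$-integral. Hence some $J_{(m)}(W)$ is not $p$-integral. The primes 2 and 3 occur already in degree one, since the flip in this stage has value $\frac16u_1\wedge v_1\wedge u_2$. ∎
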